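\documentclass{llncs}
\usepackage{amsmath,amssymb,a4wide}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\cost}{cost}
\newtheorem{open}{Open problem}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{Stabbing disjoint segments with a polygon:\\ a faster algorithm and a matching lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A polygon \emph{stabs} a set of segments if it contains an endpoint of each of them.
D\'iaz-B\'a\~nez et al.\ showed that, for $n$ pairwise disjoint segments, a convex stabbing polygon of minimum perimeter or minimum area can be found in $O(n^9)$ time.
We give a simple algorithm that takes $O(n^6)$ time and also solves the two maximization variants.
For minimum area, the exponent $6$ is optimal among combinatorial algorithms, unless the combinatorial clique conjecture fails.
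Indeed, we show that any $O(n^c)$-time algorithm finds a minimum-weight $6k$-clique in an $N$-vertex graph in $O(N^{c(k+1)})$ time.
Using the recent subcubic algorithm for the $(\min,+)$-product, we also solve all four variants in $O(n^{5.999})$ expected time.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ line segments in the plane. Convex polygons that meet all segments of $S$ have been studied under several notions of meeting. We consider the one introduced by D\'iaz-B\'a\~nez, Korman, P\'erez-Lantero, Pilz, Seara and Silveira~\cite{DKPPSS}.

\begin{definition}
A polygon \emph{stabs} $S$ if it contains an endpoint of every segment of $S$. A \emph{selection} is a set consisting of one endpoint of each segment.
\end{definition}

The {\sc Stabbing Polygon Problem (SPP)} asks for a selection whose convex hull has minimum perimeter ({\sc MinPerSPP}), minimum area ({\sc MinAreaSPP}), maximum perimeter ({\sc MaxPerSPP}) or maximum area ({\sc MaxAreaSPP}). The hull of a selection stabs $S$, and every convex polygon that stabs $S$ contains such a hull. Hence the first two variants ask for a smallest convex stabbing polygon.

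All four variants are NP-hard~\cite{DKPPSS,LK}. The main result of~\cite{DKPPSS} is that they become polynomial when the segments are pairwise disjoint. The running time given there is $O(n^9)$, with the remark that it is probably not best possible. We know of no later improvement, and of no earlier conditional lower bound for this case.

\subsection{Related work}
The maximization variants come from the work of L\"offler and van Kreveld~\cite{LK} on imprecise points. They gave polynomial algorithms for special inputs such as parallel segments. Rappaport~\cite{R} asked for a shortest polygon that intersects every segment, not necessarily at an endpoint. Antoniadis et al.~\cite{ABKS} solved that problem in $O(n^9\log n)$ time, even for crossing segments. Arkin et al.~\cite{ADKMPSY} required the boundary of the polygon to intersect the segments. They gave a dynamic program for disjoint segments and a prescribed set of candidate vertices.

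The algorithm of~\cite{DKPPSS} extends that dynamic program. A subproblem consists of two edges of the solution and a polygonal \emph{bridge} between them, which gives $O(n^6)$ subproblems with $O(n^3)$ choices each. The bridges come from a triangulation of the solution in which the segments entering it are obstacles. We keep this idea of~\cite{ADKMPSY,DKPPSS}, but use the triangulation only in the analysis.

The \emph{combinatorial clique conjecture} (see~\cite{ABV,ASW}) states that, for all fixed $q\ge3$ and $\varepsilon>0$, no combinatorial algorithm detects a $q$-clique in an $N$-vertex graph in $O(N^{q-\varepsilon})$ time. As usual, ``combinatorial'' is an informal term that excludes algebraic methods such as fast matrix multiplication. With such methods, Alman and Vassilevska Williams~\cite{AV} recently showed that the $(\min,+)$-product of two real $b\times b$ matrices can be computed in $O(b^{2.998})$ expected time by a Las Vegas algorithm.

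\subsection{Our results}
In Section~\ref{sec:alg} we solve the four variants for disjoint segments in $O(n^6)$ time. A subproblem is just a pair of edges, and bridges are replaced by a constant-time test on triples of edges. We also show that a $(\min,+)$-product algorithm with exponent $\mu$ gives the exponent $(9+\mu)/2$.

In Section~\ref{sec:hard} we reduce minimum-weight $6k$-clique on $N$ vertices to the {\sc MinAreaSPP} on $O(N^{k+1})$ disjoint segments. Under the conjecture above, this determines the exponent of the {\sc MinAreaSPP} for combinatorial algorithms. We prove no lower bound for the other three variants. Table~\ref{tab} summarizes the results. As in~\cite{DKPPSS}, the algorithms work on a real RAM.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & {\sc MinAreaSPP} & Other three variants\\ \hline
Previous algorithm~\cite{DKPPSS} & $O(n^9)$ & $O(n^9)$\\
Combinatorial algorithm (Th.~\ref{thm:min},~\ref{thm:max}) & $O(n^6)$ & $O(n^6)$\\
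Conditional combinatorial lower bound (Cor.~\ref{cor}) & $n^{6-o(1)}$ & open\\
Expected time with fast $(\min,+)$-products (Th.~\ref{thm:fast}) & $O(n^{5.999})$ & $O(n^{5.999})$\\ \hline
\end{tabular}
\vspace{3mm}
\caption{Bounds for $n$ pairwise disjoint segments.}\label{tab}
\end{table}

\section{Solving the {\sc SPP} for disjoint segments in $O(n^6)$ time}\label{sec:alg}

We treat the minimization variants first. Let $n\ge3$, let $P$ be the set of endpoints, and let $\bar p$ be the other endpoint of the segment of $p\in P$.

We assume that the $2n$ endpoints are distinct and that no three are collinear. This is enforced by symbolic perturbation~\cite{EM}: the $i$-th endpoint is moved by $\tau(i,i^2)$. For small $\tau>0$ the segments remain disjoint. Each geometric test below is then the sign of a polynomial of constant degree in $\tau$, and takes constant time. Lengths and areas are evaluated at $\tau=0$. Since the measure of every hull is continuous in $\tau$, the selection found is optimal for the original input.

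\subsection{Edges and corners}
Unless stated otherwise, a \emph{polygon} is convex, has its vertices in $P$, and has edges $e_1,\dots,e_m$ directed counterclockwise and indexed cyclically. A \emph{candidate edge} is a directed segment $e=uv$ between two points of $P$, with \emph{tail} $u$ and \emph{head} $v$. Let $L(e)$ be the closed half-plane to its left, and let $\theta_e$ be the outer normal of $L(e)$. We identify unit vectors with angles in $[0,2\pi)$. Put $c(e)=|uv|$ for the perimeter and $c(e)=\frac12\det(u,v)$ for the area, so that the measure of a polygon is $\sum_i c(e_i)$.

Two segments \emph{cross} if they meet in a single point interior to both. For $e=uv$, define
\[
M(e)=\{u,v\}\cup\{p\in P\cap L(e) : p\bar p \text{ crosses } e\}.
\]
A pair $(e,e')$ is a \emph{corner} if the head of $e$ is the tail of $e'$, the two edges make a left turn, and every segment has an endpoint in $L(e)\cap L(e')$.

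\begin{lemma}\label{lem:stab}
A polygon $C$ stabs $S$ if and only if, for all $i$, the pair $(e_i,e_{i+1})$ is a corner and $M(e_i)\subseteq C$.
\end{lemma}
\begin{proof}
Both conditions are clearly necessary. Suppose that a segment $s$ has both endpoints outside $C$. If $s$ misses $C$, take a line that strictly separates them, and a vertex of $C$ closest to that line. For the two edges at this vertex, $L(e_i)\cap L(e_{i+1})$ misses $s$, so they do not form a corner.

Otherwise $s$ meets the boundary of $C$. It contains no vertex of $C$, so it crosses some edge $e_i$. Its endpoint in $L(e_i)$ then lies in $M(e_i)\setminus C$.
\end{proof}

\subsection{Good triples}
The conditions $M(e_i)\subseteq C$ involve all pairs of edges. We certify them with a linear number of triples. For a compact set $A$, let $h_A(\theta)=\max_{p\in A}p\cdot\theta$ be its support function, and write $h_e$ for $h_{M(e)}$. Since $M(e)$ lies in $L(e)$ and contains the ends of $e$, we have $M(g)\subseteq L(e)$ if and only if $h_g(\theta_e)\le h_e(\theta_e)$.

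\begin{definition}
Let $e,g,e'$ be candidate edges with distinct normals, and consider the closed arc from $\theta_e$ to $\theta_{e'}$ that avoids $\theta_g$. We say that $g$ is \emph{screened} by $e$ and $e'$ if this arc contains a direction $\beta$ such that $h_g\le h_e$ on the closed subarc from $\theta_e$ to $\beta$, and $h_g\le h_{e'}$ on the closed subarc from $\beta$ to $\theta_{e'}$. The triple is \emph{good} if each of its edges is screened by the other two.
\end{definition}

A \emph{good triangulation} for a polygon is a triangulation of the abstract cycle with nodes $e_1,\dots,e_m$ in which every triangle is a good triple.

\begin{lemma}\label{lem:sound}
If a polygon $C$ has a good triangulation, then $M(g)\subseteq C$ for every edge $g$ of $C$.
\end{lemma}
\begin{proof}
Fix $i$ and a direction $\theta$ on the closed counterclockwise arc from $\theta_{e_i}$ to $\theta_{e_{i+1}}$. Root the triangulation at the side $e_ie_{i+1}$. Every other node $g$ is the apex of a unique triangle $\{e,g,e'\}$ whose side $ee'$ faces the root. The direction $\theta$ lies on the arc between $\theta_e$ and $\theta_{e'}$ that avoids $\theta_g$, so
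\begin{equation}\label{eq:screen}
h_g(\theta)\le\max\{h_e(\theta),h_{e'}(\theta)\}.
\end{equation}
By induction from the root, $h_g(\theta)\le\max\{h_{e_i}(\theta),h_{e_{i+1}}(\theta)\}$ for all $g$.

Now take $\theta=\theta_{e_i}$. Since $e_{i+1}$ is screened in the triangle at the root, $h_{e_{i+1}}(\theta)\le h_{e_i}(\theta)$. Hence $M(g)\subseteq L(e_i)$ for all $g$. This holds for every $i$.
\end{proof}

\subsection{Triangulating a stabbing polygon}
For the converse we need a standard fact, whose proof we include.

\begin{lemma}\label{lem:alt}
Let $A$ and $B$ be disjoint polygonal sets, each compact and connected. There are no four distinct directions $\varphi_1,\dots,\varphi_4$ in cyclic order such that $h_A\ge h_B$ at $\varphi_1,\varphi_3$ and $h_B\ge h_A$ at $\varphi_2,\varphi_4$.
\end{lemma}
\begin{proof}
Otherwise, choose $x_1,x_3\in A$ and $x_2,x_4\in B$ such that $x_i$ is extreme in $A\cup B$ in direction $\varphi_i$. The open rays from $x_i$ in direction $\varphi_i$ avoid $\CH(A\cup B)$. They are pairwise disjoint, because $x_i$ is the point of this hull nearest to any point of the $i$-th ray. Join the first and third rays through $A$, and the other two through $B$. We get two disjoint curves whose ends alternate at infinity, which is impossible.
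\end{proof}

\begin{lemma}\label{lem:complete}
Every polygon $C$ that stabs $S$ has a good triangulation.
\end{lemma}
\begin{proof}
If a segment crosses $e_i$, its part in $C$ runs from the crossing point to a point of $M(e_i)$. We call this part a \emph{spike}, and that point its \emph{tip}. The spikes are pairwise disjoint, and a tip is either interior to $C$ or a vertex of $C$.

Let $\delta>0$ be small. Shorten each spike by $\delta$ at its tip. Remove from $C$ a triangular \emph{notch} whose apex is the shortened tip and whose base is a piece of $e_i$ of length $\delta^2$ around the crossing point. Also cut off each vertex of $C$, along the segment that joins the points at distance $\delta^2$ from it on its two edges.

What remains is a simple polygon $\mathcal Q$, in general not convex. Its boundary consists of $m$ disjoint paths $\Gamma_1,\dots,\Gamma_m$ joined by the $m$ cuts, where $\Gamma_i$ follows $e_i$ and its notches. Write $H_i$ for the support function of $\Gamma_i$, and $\theta_i$ for $\theta_{e_i}$. Then $H_i(\theta_i)>H_j(\theta_i)$ for $j\ne i$, and $H_i$ converges uniformly to $h_{e_i}$ as $\delta\to0$.

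Triangulate $\mathcal Q$ and give the label $i$ to the vertices on $\Gamma_i$. Contract, one at a time, the boundary sides whose ends have equal labels. Each contraction removes the triangle on that side and leaves a triangulation of a shorter cycle. We end with a triangulation of the cycle $e_1,\dots,e_m$. Its triangles correspond to the triangles of $\mathcal Q$ with three distinct labels.

Consider such a triangle with labels $i,j,k$, and let $I$ be the closed arc from $\theta_i$ to $\theta_k$ that avoids $\theta_j$. The side of the triangle that joins $\Gamma_i$ to $\Gamma_k$ misses $\Gamma_j$. Together with $\Gamma_i$ and $\Gamma_k$, it forms a connected set that is disjoint from $\Gamma_j$ and has support function $\max\{H_i,H_k\}$. This function exceeds $H_j$ at $\theta_i$ and $\theta_k$, and is smaller than $H_j$ at $\theta_j$. By Lemma~\ref{lem:alt},
\[
H_j<\max\{H_i,H_k\}\quad\text{on } I.
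\]

Walk along $I$ from $\theta_i$, and let $\beta$ be the first direction with $H_j(\beta)=H_i(\beta)$, or $\beta=\theta_k$ if there is none. Up to $\beta$ we have $H_j\le H_i$. If $H_i\ge H_j$ held at some later $\theta\in I$, then $\theta_i,\beta,\theta,\theta_j$ would contradict Lemma~\ref{lem:alt} for $\Gamma_i$ and $\Gamma_j$. Hence $H_j<H_k$ from $\beta$ to $\theta_k$. So the screening inequalities hold for the functions $H_i$, in every triangle and for each of its three nodes.

Finally, let $\delta\to0$ along a sequence for which the triangulation of the cycle is constant and all the directions $\beta$ converge. The weak inequalities persist in the limit, so this triangulation is good.
\end{proof}

\subsection{The dynamic program}\label{sec:dp}
For candidate edges with $\theta_e<\theta_{e'}$, let $F(e,e')=0$ if $(e,e')$ is a corner. Otherwise let
\begin{equation}\label{eq:dp}
F(e,e')=\min\bigl\{F(e,g)+c(g)+F(g,e') : \theta_e<\theta_g<\theta_{e'},\ \{e,g,e'\}\text{ is good}\bigr\},
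\end{equation}
where $\min\emptyset=\infty$. We return the minimum of $c(e)+F(e,e')+c(e')$ over all pairs with $\theta_e<\theta_{e'}$ such that $(e',e)$ is a corner.

Unfolding a finite value gives a closed chain of at least three edges whose normals increase within one turn. Such a chain is a convex polygon. Its consecutive edges form corners, and the unfolding is a good triangulation. By Lemmata~\ref{lem:stab} and~\ref{lem:sound}, the polygon stabs $S$.

Conversely, index the edges of a stabbing polygon by increasing normal. By Lemmata~\ref{lem:stab} and~\ref{lem:complete}, consecutive edges form corners and there is a good triangulation. Rooted at the side $e_me_1$, it is an unfolding of~\eqref{eq:dp}. Hence the value returned is the optimum.

It remains to test triples quickly. Let $e$ and $g$ have distinct normals, and measure angles counterclockwise from $\theta_g$. Let $[l(e,g),r(e,g)]\subseteq[0,2\pi]$ be the maximal interval containing $\theta_e$ on which $h_g\le h_e$. If $h_g(\theta_e)>h_e(\theta_e)$, put $l(e,g)=\infty$ and $r(e,g)=-\infty$. By definition, a triple with $\theta_e<\theta_g<\theta_{e'}$ is good if and only if
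\begin{equation}\label{eq:test}
l(e,g)\le r(e',g),\qquad l(e',e)\le r(g,e),\qquad l(g,e')\le r(e,e').
\end{equation}
Each finite value stands for a normal of a line through two points of $P$, so the comparisons take constant time.

There are $O(n^2)$ candidate edges. We compute all hulls $\CH(M(e))$ and all corners in $O(n^4)$ time. For each pair $e,g$, we find $l(e,g)$ and $r(e,g)$ in $O(n)$ time by rotating parallel tangents around the two hulls. After this $O(n^5)$ preprocessing, each of the $O(n^4)$ entries of $F$ takes $O(n^2)$ time. The polygon is recovered by backtracking.

\begin{theorem}\label{thm:min}
For $n$ pairwise disjoint segments, the {\sc MinPerSPP} and the {\sc MinAreaSPP} can be solved in $O(n^6)$ time and $O(n^4)$ space.
\end{theorem}

\subsection{The maximization variants}
Call a polygon \emph{proper} if no segment has both endpoints among its vertices. The hulls of selections are exactly the proper stabbing polygons. So it suffices to enforce properness and to negate the costs.

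\begin{theorem}\label{thm:max}
For $n$ pairwise disjoint segments, the {\sc MaxPerSPP} and the {\sc MaxAreaSPP} can be solved in $O(n^6)$ time and $O(n^4)$ space.
\end{theorem}
\begin{proof}
Discard the candidate edges of the form $\bar vv$. For each remaining edge $e=uv$ with $\bar v\in L(e)$, add a \emph{marked} copy whose set $M$ also contains $\bar v$. We require two more properties of a good triple.
\begin{enumerate}
\item[(i)] If one of its edges is marked and has head $v$, then $\bar v$ is not in the set $M$ of either of the other two.
\item[(ii)] If one of its edges is unmarked and has head $v$, and another has tail $v$, then $\bar v\notin L(f)$ for some edge $f$ of the triple.
\end{enumerate}
With a table of the sets $M$, both tests take constant time.

Let $C$ be a polygon obtained by unfolding. As before, $C$ contains the set $M$ of each of its edges and stabs $S$. Let $g$ be an edge of $C$ with head $v$. If $g$ is unmarked, then (ii), applied to the triangle containing $g$ and its successor, shows that $\bar v\notin C$.

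Now let $g$ be marked, and suppose that $\bar v$ is the vertex shared by $e_i$ and $e_{i+1}$. Then $g$ is neither of these edges. Take $\theta$ strictly between their normals, so that $\bar v$ is the only point of $C$ extreme in direction $\theta$. By~\eqref{eq:screen}, $\bar v$ lies in the set $M$ of another edge of a triangle containing $g$. This contradicts (i). Hence $C$ is proper.

Conversely, let $C$ be a proper stabbing polygon. Mark an edge $e=uv$ exactly when $\bar v\in C$. In that case $\bar v$ is interior to $C$ and $v\bar v$ crosses no edge, so (i) holds in every triple. In the proof of Lemma~\ref{lem:complete}, we add for each marked $e$ a notch with apex $\bar v$, whose base has length $\delta^2$ and lies on $e$ at distance $\delta$ from $v$. This notch is within distance $O(\delta)$ of $v\bar v$, and so avoids the others. The support functions again converge to those of the sets $M$.

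For (ii), let $e=uv$ be unmarked and let $e'$ be its successor. There is nothing to show if $\bar v\notin L(e)\cap L(e')$. Otherwise $v\bar v$ enters $C$ at $v$ and leaves it through another edge $f$. Then $\bar v\notin L(f)$, and $v$ is the tip of a spike of $f$. The apex of its notch and the cut at $v$ span a small triangle in $\mathcal Q$. These triangles are disjoint for different $v$, so we may triangulate $\mathcal Q$ using all of them. After the contractions, the unique triangle on the side $ee'$ is $\{e,e',f\}$, and (ii) holds.
\end{proof}

\subsection{Using fast $(\min,+)$-products}
We combine Valiant's recursion~\cite{V} with the bucketing that Matou\v{s}ek~\cite{M} used for dominance products.

\begin{theorem}\label{thm:fast}
Suppose that the $(\min,+)$-product of real $b\times b$ matrices can be computed in $O(b^\mu)$ expected time, where $2\le\mu\le3$. Then the four variants of the {\sc SPP} for $n$ pairwise disjoint segments can be solved in $O(n^{(9+\mu)/2})$ expected time. In particular, by~\cite{AV}, they can be solved in $O(n^{5.999})$ expected time.
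\end{theorem}
\begin{proof}
Sort the candidate edges by normal and pad their number to a power of two. Set $F=\infty$ for pairs with equal normals or with a padding edge. A \emph{block update} takes three intervals $I<K<J$ of $b$ edges each, where $F$ is final on $I\times K$ and $K\times J$. It applies to $I\times J$ all terms of~\eqref{eq:dp} with $g\in K$.

Suppose that $F$ is final within $I$ and within $J$, and that all $g$ between $I$ and $J$ have been applied to $I\times J$. To finish $I\times J$, halve both intervals and recursively finish $I_2\times J_1$, $I_1\times J_1$, $I_2\times J_2$ and $I_1\times J_2$, in this order. Before each call, perform the block updates for the halves lying between its two intervals. The whole table is computed by recursing on its two halves and then finishing their product. This uses $O(n^4/b^2)$ block updates of each size $b=1,2,4,\dots$

Consider one update for a minimization variant. For each edge $x$ of the three intervals, sort the $2b$ values $l(\cdot,x)$ and $r(\cdot,x)$ that occur in~\eqref{eq:test}, putting $l$-values first in case of ties. Cut this list into $t$ buckets of size $O(b/t)$. There are $O(b^3/t)$ triples in which some comparison involves two values in the same bucket. We list and process them directly.

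For the other triples, try all $t^3$ choices for the buckets of the three $r$-values. For a fixed choice, \eqref{eq:test} says that each $r$-value lies in its chosen bucket and that the corresponding $l$-value lies in an earlier one. Each of these conditions concerns a single pair of edges. We impose them by masking entries of the two factors and of the result of an ordinary $(\min,+)$-product.

With $t=\lceil b^{(3-\mu)/4}\rceil$, the update takes $O(t^3b^\mu+b^3/t)=O(b^{(9+\mu)/4})$ expected time. The exponent exceeds $2$, so the largest blocks dominate and the total is $O(n^{(9+\mu)/2})$. This also covers preprocessing and backtracking.

For the maximization variants, (i) is another mask on pairs. Property (ii) concerns only triples containing one of the $O(n^3)$ pairs in which a head equals a tail. We mask these pairs and process their $O(n^5)$ triples directly.
\end{proof}

\section{A matching lower bound for the {\sc MinAreaSPP}}\label{sec:hard}

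An edge of the polygon is determined by two endpoints, so it can store two numbers of size about $n$. We let three chains of edges store six such numbers, which encode a clique. Splitting a clique into three groups that are compared in pairs goes back to Ne\v{s}et\v{r}il and Poljak~\cite{NP}. Abboud, Backurs and Vassilevska Williams~\cite{ABV} used it to prove lower bounds for parsing. As in the NP-hardness proofs of~\cite{DKPPSS,LK}, gadgets lie along a convex curve and communicate through chords. Here, however, the chords may not cross.

\subsection{Networks}
A \emph{network} consists of wires and links. The \emph{wires} are copies of the interval $[0,6]$, placed one after another counterclockwise along a circle. The points $0$ and $6$ of a wire are its \emph{ends}, and the points $1,\dots,5$ are its \emph{ports}. The \emph{links} are pairwise disjoint chords, each joining ports of two different wires. Each link has a \emph{step} $s$, a positive multiple of $\frac16$.

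Each end has a finite set of \emph{admissible} integer values, each with an integer cost. A \emph{state} chooses an admissible value at every end, and its cost is the sum of their costs. A state defines an affine function on each wire by interpolation, and we use the same letter for the wire and the function. Values at ports are multiples of $\frac16$.

The \emph{slack} of a link of step $s$ that joins port $x$ of $f$ to port $y$ of $g$ is
\[
\lfloor f(x)/s\rfloor+\lfloor g(y)/s\rfloor.
\]
A state is \emph{feasible} if all slacks are nonnegative, and \emph{tight} if all are zero. For $s=\frac16$, zero slack means $f(x)+g(y)=0$.

\subsection{From cliques to networks}
Fix $k\ge1$. Let $G$ be a complete $6k$-partite graph with $N$ vertices in each part and integer edge weights in $[-W,W]$, where $W\ge1$. A \emph{clique} means a choice of one vertex from each part. Constants below may depend on $k$.

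\begin{lemma}\label{lem:net}
There is a network whose minimum cost over feasible states is the minimum weight of a clique of $G$. Its wires and links depend only on $k$. Its admissible values and steps are $O(N^{k+1})$ in absolute value, and its costs are $O(WN^{k+1})$ in absolute value. It can be built in $O(N^{k+1})$ time.
\end{lemma}
\begin{proof}
Identify each part with $\{0,\dots,N-1\}$. Divide the parts into six \emph{blocks} of $k$ parts, and pair the blocks into three \emph{groups}. A choice of vertices in a block is a $k$-digit number $z\in[0,N^k)$ in base $N$. Put $B=6N^k$.

\paragraph{Main wires.}
For each pair of parts $V,V'$ in different blocks, create two \emph{main wires} that belong to two different groups, chosen to include the groups of $V$ and $V'$. The ends $0$ and $6$ of a main wire stand for the first and second block of its group. Their admissible values have the form $6(z+Bd)$, where $z\in[0,N^k)$ is the \emph{number} of the end and $d$ is its \emph{register}. Among the four ends of the two wires, the registers and costs are as follows.
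\begin{itemize}
\item At the end standing for the block of $V$, any $d\in\{0,\dots,N-1\}$ is allowed. The cost is the weight of the edge between the vertex of $V$ chosen by $z$ and the vertex $d$ of $V'$.
\item At the end standing for the block of $V'$, the register is minus the vertex of $V'$ chosen by $z$, and the cost is $0$.
\item At the other two ends, the register and the cost are $0$.
\end{itemize}
For each block, we also add the weights of the chosen edges inside the block to the cost at one end that stands for it.

Join the ports $3$ of the two wires by a link of step $3B$. A main wire $f$ with numbers $z_1,z_2$ and registers $d_1,d_2$ has
\[
f(3)=3(z_1+z_2)+3B(d_1+d_2),\qquad 0\le3(z_1+z_2)<3B.
\]
So the slack of this link is the sum of the four registers. It is zero exactly when the free register equals the chosen vertex of $V'$.

Place the three groups on three disjoint arcs of the circle. Within a group, put first the wires linked to the preceding group, and then those linked to the following group. Order them so that the links between any two groups are nested.

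\paragraph{Copying the numbers.}
Between consecutive main wires $f,f'$ of the same group, insert five wires $g_1,g_2,w,g_3,g_4$, in this order. Add eight links of step $\frac16$:
\[
\begin{array}{llll}
f(4)\sim w(2),\quad & f(5)\sim g_1(2),\quad & g_1(4)\sim g_2(2),\quad & g_2(4)\sim w(1),\\
w(4)\sim f'(2), & w(5)\sim g_3(2), & g_3(4)\sim g_4(2), & g_4(4)\sim f'(1).
\end{array}
\]
In each row, the first link encloses the other three, which lie side by side. No port $3$ of a main wire is enclosed, so all links of the network are disjoint.

The new ends admit all integers in $[-R,R]$ at cost $0$, where $R$ is a large constant times $BN$, with two exceptions. The values $g_1(0)$ and $g_3(0)$ must be multiples of $2B$, and $g_2(6)=g_4(6)=0$.

Suppose that the eight links have zero slack. Since $g_1(4)=2g_1(2)-g_1(0)$ and $g_2(4)=g_2(2)/2$, the first row gives
\begin{equation}\label{eq:copy1}
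w(2)+f(4)=0,\qquad w(1)+f(5)=-g_1(0)/2\in B\mathbb Z.
\end{equation}
In the same way, the second row gives
\begin{equation}\label{eq:copy2}
f'(2)+w(4)=0,\qquad f'(1)+w(5)=-g_3(0)/2\in B\mathbb Z.
\end{equation}
Thus the affine functions $w(x)+f(6-x)$ and $f'(x)+w(6-x)$ take values in $B\mathbb Z$ at $x=1,2$, and hence at all integers. It follows that $f'(x)-f(x)\in B\mathbb Z$ for all integers $x$. Taking $x=0$ and $x=6$, and using $0\le6z<B$, we see that $f$ and $f'$ have the same numbers.

Conversely, suppose that $f$ and $f'$ have the same numbers and arbitrary admissible registers. Put $\Delta=f'-f$. Then $\Delta(0),\Delta(6)\in6B\mathbb Z$, so $\Delta(1)\in B\mathbb Z$ and $\Delta(2)\in2B\mathbb Z$. The function
\[
w(x)=-f(6-x)-(x-2)\Delta(2)/2
\]
is integral at integers, and satisfies $w(2)+f(4)=f'(2)+w(4)=0$. Moreover,
\[
w(1)+f(5)=\Delta(2)/2\in B\mathbb Z,\qquad f'(1)+w(5)=\Delta(1)-3\Delta(2)/2\in B\mathbb Z.
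\]
Define $g_1(0)$ and $g_3(0)$ by~\eqref{eq:copy1} and~\eqref{eq:copy2}. Put
\[
g_1(6)=-3f(5)-2g_1(0),\quad g_2(0)=-3w(1),\quad g_3(6)=-3w(5)-2g_3(0),\quad g_4(0)=-3f'(1).
\]
All these values are admissible, and the eight slacks are zero.

Hence every tight state encodes a clique and costs exactly its weight, and every clique is encoded by a tight state.

\paragraph{Forcing tightness.}
Each slack is a sum of integer functions of single end values. For a link between main wires, these are the registers. For a link of step $\frac16$, we use $6f(x)=(6-x)f(0)+xf(6)$. By changing the costs at the ends, we can therefore add $\Lambda$ times the total slack to the cost of every state. Choose $\Lambda=O(W)$ larger than the difference between the original costs of any two states. Then every feasible state of minimum cost is tight.
\end{proof}

\subsection{From networks to segments}

\begin{lemma}\label{lem:geo}
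Fix the wires and links of a network that has a feasible state. Suppose that its admissible values and steps are at most $R\ge1$ in absolute value, and that in every state the absolute costs of the ends sum to at most $D$, where $R$ and $D\ge1$ are integers. With $O(R)$ operations on $O(\log(2RD))$-bit integers, one can construct $O(R)$ pairwise disjoint segments with integer coordinates, such that the minimum cost of a feasible state can be read off from the optimal area in the {\sc MinAreaSPP}.
\end{lemma}
\begin{proof}
Constants in this proof depend only on the wires and links. We first build segments that may overlap, and separate them at the end.

\paragraph{The frame.}
Take a fixed strictly convex polygon $K$ with integer vertices. It has four consecutive vertices $p',p,q,q'$ for each wire, in the counterclockwise order of the wires. Identify the wire with the side $pq$, so that port $x$ is the point $p+\frac x6(q-p)$. The \emph{chords} are the links and the sides $p'p$ and $qq'$. They are pairwise disjoint, and each vertex of $K$ lies on exactly one of them.

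For each end $\pi$ of a chord $\pi\pi'$, let $d_\pi$ be a positive multiple of $\pi-\pi'$. If $\pi$ lies on a wire $pq$, we normalize it by $\det(d_\pi,q-p)=1$. This is possible because $\pi'$ is strictly to the left of $pq$. Otherwise we take $d_\pi=\pi-\pi'$. If $\pi$ is a vertex of $K$ with predecessor $\pi^-$ and successor $\pi^+$, then strict convexity gives
\[
\gamma_\pi:=\tfrac12\det(d_\pi,\pi^+-\pi^-)>0.
\]
Let $\eta=1/(c_1D)$, where $c_1\ge48$ is an integer constant with $2/c_1<\gamma_\pi$ for all vertices $\pi$. Let $\lambda=\eta/(c_2R^2)$ for a large integer constant $c_2$, and write $\pi(t)=\pi+\lambda t\,d_\pi$.

\paragraph{The segments.}
Each chord $\pi\pi'$ gets a list of pairs $(u_1,v_1),\dots,(u_r,v_r)$, in which the $u_j$ increase and the $v_j$ decrease.
\begin{itemize}
\item For a link of step $s$, the pairs are $(js,-js)$ for all integers $j$ with $|j|\le\lceil R/s\rceil$.
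\item If $\pi$ is an end of a wire, the pairs are $\bigl(a,(\eta\cost(a)-\gamma_\pi a)/\gamma_{\pi'}\bigr)$ for all admissible values $a$. The second entries decrease by the choice of $c_1$.
\end{itemize}
Each list has $O(R)$ pairs, with entries that are $O(R)$ in absolute value. We create the segments $\pi(u_{j+1})\pi'(v_j)$ for $1\le j<r$, and two segments of length zero at $\pi(u_1)$ and $\pi'(v_r)$. They all lie on the line through the chord.

In any selection, let $j$ be largest such that $\pi(u_j)$ is selected. Then $\pi'(v_j)$ is also selected. Conversely, for each $j$ we can select an endpoint of every segment of the chord within $\pi(u_j)\pi'(v_j)$. So the {\sc MinAreaSPP} amounts to choosing a listed pair $(t_\pi,t_{\pi'})$ for each chord, so as to minimize the area of the hull of all points $\pi(t_\pi)$. The choices at the ends of the wires form a state $\sigma$.

\paragraph{The area.}
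The displaced vertices of $K$ span a convex polygon $K'$. By the shoelace formula and the choice of the lists,
\begin{align*}
\area(K')&=\area(K)+\lambda\sum_{\pi}\gamma_\pi t_\pi+O(\lambda^2R^2)\\
&=\area(K)+\lambda\eta\cost(\sigma)+O(\lambda^2R^2),
\end{align*}
where the sum is over the vertices of $K$.

Let $\pi$ be a linked port $x$ of a wire $pq$, and let $f$ be the function of this wire in $\sigma$. The signed area of the triangle $p(t_p)\,\pi(t_\pi)\,q(t_q)$ is positive when $\pi(t_\pi)$ is outside $K'$. By the normalization of the vectors $d$, it equals
\[
\tfrac12\det\bigl(\pi(t_\pi)-p(t_p),\,q(t_q)-p(t_p)\bigr)=\tfrac\lambda2\bigl(t_\pi-f(x)\bigr)+O(\lambda^2R^2).
\]
There are two cases.

If $t_\pi>f(x)$ at some port, then $t_\pi-f(x)\ge\frac16$. The hull then has area at least $\area(K')+\lambda/12-O(\lambda^2R^2)$.

If $t_\pi\le f(x)$ at all linked ports, then every displaced port is within distance $O(\lambda^2R^2)$ of $K'$. The hull then has area $\area(K')+O(\lambda^2R^2)$. For a given state $\sigma$, the pairs of the links can be chosen in this way if and only if $\sigma$ is feasible.

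Since $|\lambda\eta\cost(\sigma)|\le\lambda/48$ and a feasible state exists, the optimum falls in the second case. If $\mathrm{OPT}$ is the minimum cost of a feasible state, the optimal area is therefore
\begin{equation}\label{eq:opt}
\area(K)+\lambda\eta\bigl(\mathrm{OPT}+O(1/c_2)\bigr).
\end{equation}

\paragraph{Making the segments disjoint.}
Translate the $O(R)$ segments of each chord perpendicularly to it, by distinct integer multiples of a fixed rational vector of length $\Theta(\lambda^2/R)$. Segments of length zero may also be lengthened by $O(\lambda^2)$ parallel to the chord. Segments of the same chord now lie on distinct parallel lines. Segments of different chords remain disjoint, since they are close to disjoint chords.

The area of each selection changes by $O(\lambda^2)$, so~\eqref{eq:opt} still holds. For large $c_2$, it determines the integer $\mathrm{OPT}$ by rounding. All coordinates have a common denominator of $O(\log(2RD))$ bits, which we clear by scaling.
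\end{proof}

Combining Lemmata~\ref{lem:net} and~\ref{lem:geo} gives the reduction.

\begin{theorem}\label{thm:hard}
Let $c>1$. Suppose that the {\sc MinAreaSPP} can be solved in $O(n^c)$ time for $n$ pairwise disjoint segments with integer coordinates of $O(\log n)$ bits. Then, for every fixed $k$, the minimum weight of a $6k$-clique in an $N$-vertex graph with polynomially bounded integer edge weights can be computed in $O(N^{c(k+1)})$ time. The reduction is deterministic and combinatorial.
\end{theorem}
\begin{proof}
Take $6k$ copies of the vertex set as the parts of $G$. Give a prohibitively large, but polynomial, weight to all pairs that are not edges of the given graph. Then apply the two lemmata.
\end{proof}

If $c<6$, then $c(k+1)<6k$ for large $k$. This gives the following consequence.

\begin{corollary}\label{cor}
Unless the combinatorial clique conjecture fails, no combinatorial algorithm solves the {\sc MinAreaSPP} for $n$ pairwise disjoint segments in $O(n^{6-\varepsilon})$ time, for any $\varepsilon>0$.
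\end{corollary}

Theorem~\ref{thm:hard} also constrains algebraic algorithms. A $(\min,+)$-product algorithm with exponent $\mu$ finds a minimum-weight $6k$-clique in $O(N^{2k\mu})$ time by the method of~\cite{NP}. An exponent below $2\mu$ for the {\sc MinAreaSPP} would beat this for all large $k$. For $\mu=2.998$, this barrier is at $5.996$, while Theorem~\ref{thm:fast} gives $5.999$.

The reduction does not carry over to the perimeter. Bending a wire at a port adds area of order $\lambda$, but length only of order $\lambda^2$, which is too little to keep the wires straight.

\begin{open}
Can the {\sc MinPerSPP}, or either maximization variant, be solved for disjoint segments by a combinatorial algorithm in $O(n^{6-\varepsilon})$ time? Can the exponent $(9+\mu)/2$ in Theorem~\ref{thm:fast} be lowered to $2\mu$?
\end{open}

\end{document}
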